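\documentclass[12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\e}{\mathrm{e}}
\DeclareMathOperator{\Card}{Card}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Piatetski-Shapiro sequences modulo $m$ are not normal]{A short proof that Piatetski-Shapiro sequences modulo $m$ are not normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deshouillers, Drmota, M\"ullner and Spiegelhofer proved that, for non-integral $c>1$ and $m\ge2$, some block never occurs in the sequence $(\lfloor n^c\rfloor \bmod m)_n$.
We prove this in less than a page, using only the theorems of Taylor and Rolle: each subword of length $k$ is determined by $\lfloor c\rfloor+2$ integers of size polynomial in $k$.
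We also give short proofs of their three other theorems on this sequence. In particular, its subword complexity lies between constant multiples of $k^3$ and $k^{(\lfloor c\rfloor+2)(\lfloor c\rfloor+3)/2}$, so that it is deterministic and not morphic for every non-integral $c>1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the subwords of the sequence
\[
x_n=\floor{n^c}\bmod m\qquad(n\ge0),
\]
where $c>1$ is not an integer. Deshouillers, Drmota, M\"ullner and Spiegelhofer~\cite{DDMS} showed that short blocks occur in it with the frequencies expected of a random sequence, whereas some long block does not occur at all. Our main aim is a simple proof of the second fact. The precise statements are in Section~\ref{sec_results}.

We know of three earlier proofs. The one in~\cite{DDMS} uses Weyl sums and the Erd\H{o}s--Tur\'an inequality to show that a polynomial of large discrepancy has nearly rational coefficients, and then finds a forbidden pattern along an arithmetic progression. Deshouillers, Drmota, M\"ullner, Shubin and Spiegelhofer~\cite{DDMSS} later proved that the number of subwords of length $k$ is polynomially bounded. They count the cells of a hyperplane arrangement attached to the Taylor polynomial of $(n+t)^c$, and control by a deformation argument how these cells depend on the remainder. Konieczny and M\"ullner~\cite{KM} obtained a subexponential bound in a much more general setting. They treat the remainder with a quantitative form of Weyl's theorem.

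All three proofs compare $(n+t)^c$ with a polynomial, and have to deal with the fact that an arbitrarily small remainder can change an integer part. We compare $(n+t)^c$ with $(n'+t)^c$ instead. After any polynomials of degree at most $\floor c$ are subtracted from them, these two functions still meet at most $\floor c+1$ times. This implies that the integer parts are determined by their first few moments, and it only remains to count the possible moments. The argument needs no exponential sums, Diophantine approximation or hyperplane arrangements. It does not require the remainder to be small, and it makes no distinction between $m=2$ and $m\ge3$.

The idea of coding by moments comes from elsewhere. It goes back to Chow's theorem on threshold functions~\cite{Chow}. In digital geometry, \v{Z}uni\'c~\cite{Z} and \v{Z}uni\'c and Acketa~\cite{ZA} showed that digitized curves with boundedly many pairwise intersections can be coded by boundedly many integers. Lemma~\ref{lem_moments} below, which we prove in full, is an instance of this principle. Taylor's formula and Rolle's theorem also appear in~\cite{DDMS}, and the Taylor coefficients are reduced modulo $m$ in~\cite{DDMSS}. Our contribution is the observation that the coding applies to the reduced translates of $t^c$ and replaces all the rest.

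\section{Results}\label{sec_results}

Throughout, $c>1$ is a real number which is not an integer, $d=\floor c$, and $m\ge2$ is an integer. We write $L_k$ for the number of distinct blocks $(x_n,\ldots,x_{n+k-1})$ with $n\ge0$. The four theorems below are numbered as in~\cite{DDMS}, and each contains the statement with the same number there (Theorem~\ref{thm_uniform} is trivial for $m=1$).

We begin with short blocks.

\begin{theorem}\label{thm_uniform}
If $1\le k\le c+1$, then each block in $\{0,\ldots,m-1\}^k$ occurs in $(x_n)_n$ with asymptotic frequency $m^{-k}$.
\end{theorem}

The main theorem says that long blocks behave differently.

\begin{theorem}\label{thm_main}
For every $k\ge1$ we have
\begin{equation}\label{eq_main}
L_k\le \bigl(mk^{2d+3}\bigr)^{d+2}.
\end{equation}
Consequently, for large $k$ some block in $\{0,\ldots,m-1\}^k$ never occurs in $(x_n)_n$, and this sequence is not normal.
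\end{theorem}

By~\eqref{eq_main}, a block of length $k$ is missing as soon as $2^{k-d-2}>k^{(2d+3)(d+2)}$. There is thus a missing block of length $O(d^2\log 2d)$, with an absolute implied constant.

A finer count lowers the exponent in~\eqref{eq_main}.

\begin{theorem}\label{thm_complexity}
There are positive constants $C_1$, $C_2$, depending at most on $c$ and $m$, such that
\[
C_2k^3\le L_k\le C_1k^{(d+2)(d+3)/2}\qquad(k\ge1).
\]
\end{theorem}

For $1<c<2$ the upper bound is $C_1k^6$. In~\cite{DDMS} only this range of $c$ is treated, and the exponent is any number larger than $\max\{4/(2-c),6\}$. For general $c$, the lower bound given in~\cite{DDMSS} is quadratic. Theorem~\ref{thm_complexity} shows that $(x_n)_n$ is always deterministic, that is, $\log L_k=o(k)$. It also shows that $(x_n)_n$ is never morphic, since morphic sequences have $O(k^2)$ subwords of length $k$ \cite[Corollary~10.4.9]{AS}.

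The last statement includes orthogonality to the M\"obius function.

\begin{theorem}\label{thm_mult}
Let $G\colon\{0,\ldots,m-1\}\to\mathbb C$, and let $f$ be a multiplicative function with $\abs f\le1$ and $\sum_{n\le N}f(n)=o(N)$. Then
\[
\sum_{n\le N}f(n)G(x_n)=o(N).
\]
\end{theorem}

The proofs in~\cite{DDMS} give two things beyond these statements which ours do not: a power saving in Theorem~\ref{thm_uniform}, and the shape of a particular missing block.

Section~\ref{sec_notation} fixes the notation and proves a classical equidistribution result. Sections~\ref{sec_uniform} to~\ref{sec_mult} prove the four theorems in order. The proof of Theorem~\ref{thm_main}, in Section~\ref{sec_main}, can be read directly after Section~\ref{subsec_notation}.

\section{Notation and uniform distribution}\label{sec_notation}

\subsection{Notation}\label{subsec_notation}
We write $\e(u)=\exp(2\pi i u)$ and $\{u\}=u-\floor u$, and we set $0^0=1$. For an integer $n\ge0$ and a real $t\ge0$, define $R_n(t)$ by
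\begin{equation}\label{eq_taylor}
(n+t)^c=\sum_{i=0}^d\binom ci n^{c-i}t^i+R_n(t).
\end{equation}
Thus $R_0(t)=t^c$. Since $d<c<d+1$, the binomial coefficients in~\eqref{eq_taylor} are positive and $0<\binom c{d+1}<1$. Taylor's formula therefore gives
\begin{equation}\label{eq_remainder}
0\le R_n(t)\le n^{c-d-1}t^{d+1}\qquad(n\ge1).
\end{equation}
In particular, $0\le R_n(j)\le j^{d+1}$ for all integers $n,j\ge0$.

\subsection{Trigonometric sums with fractional powers}
We use two basic facts from~\cite[Chapter~1]{KN}. By Weyl's criterion, a sequence $(y_n)_n$ in $\mathbb R^k$ is uniformly distributed modulo $1$ if and only if $\sum_{n\le N}\e(h\cdot y_n)=o(N)$ for every non-zero $h\in\Z^k$. By van der Corput's difference theorem, a real sequence $(y_n)_n$ is uniformly distributed modulo $1$ if $(y_{n+r}-y_n)_n$ is so for every integer $r\ge1$. The following consequence is classical, and we include its proof for completeness.

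\begin{proposition}\label{prp_ud}
If $\beta_0,\ldots,\beta_d$ are real numbers, not all zero, then $\bigl(\sum_{i=0}^d\beta_in^{c-i}\bigr)_n$ is uniformly distributed modulo $1$.
\end{proposition}

\begin{proof}
Put $\theta=d+1-c\in(0,1)$. We show that $(F(n))_n$ is uniformly distributed modulo $1$ for every smooth real function $F$ on $[1,\infty)$ such that
\[
F^{(\ell)}(t)\sim At^{-\theta}\qquad(t\to\infty)
\]
for some $\ell\ge1$ and $A\ne0$. The function $\sum_i\beta_it^{c-i}$ has this property with $\ell=d+1-i_0$, where $i_0$ is the least index such that $\beta_{i_0}\ne0$.

If $\ell=1$, then $F'(t)\to0$ and $t^\theta F'(t)/A\to1$, so that
\[
\sum_{1\le n\le N}\e(F(n))=\int_1^N\e(F(t))\,dt+o(N)=\frac1A\int_1^Nt^\theta F'(t)\e(F(t))\,dt+o(N).
\]
The last integral is $O(N^\theta)$, by integration by parts. The same holds for every non-zero multiple of $F$, and Weyl's criterion applies.

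If $\ell\ge2$ and $r\ge1$, the derivative of order $\ell-1$ of $F(t+r)-F(t)$ is $\int_t^{t+r}F^{(\ell)}(u)\,du\sim rAt^{-\theta}$. We conclude by induction on $\ell$ and the difference theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm_uniform}}\label{sec_uniform}

Let $(h_0,\ldots,h_{k-1})\in\Z^k$ be non-zero. By~\eqref{eq_taylor} and~\eqref{eq_remainder}, as $n\to\infty$,
\[
\frac1m\sum_{j=0}^{k-1}h_j(n+j)^c=\sum_{i=0}^d\beta_in^{c-i}+o(1),
\qquad\text{where }\ \beta_i=\frac1m\binom ci\sum_{j=0}^{k-1}h_jj^i.
\]
As in~\cite{DDMS}, the $\beta_i$ are not all zero, because $k\le d+1$ and the Vandermonde matrix $(j^i)_{0\le i,j<k}$ is invertible. By Proposition~\ref{prp_ud} and Weyl's criterion, the vectors $((n+j)^c/m)_{0\le j<k}$ are uniformly distributed modulo $1$. The theorem follows, since $x_{n+j}=b$ if and only if $\{(n+j)^c/m\}\in[b/m,(b+1)/m)$. \qed

\section{Proof of Theorem~\ref{thm_main}}\label{sec_main}

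\subsection{Reduction modulo $m$}
For $n\ge0$ and $0\le i\le d$, let $a_i(n)\in[0,m)$ be the remainder of the real number $\binom ci n^{c-i}$ modulo $m$. Put
\[
g_n(t)=\sum_{i=0}^da_i(n)t^i+R_n(t),\qquad v_n(j)=\floor{g_n(j)}\quad(0\le j<k).
\]
Then $(n+t)^c-g_n(t)$ is a polynomial of degree at most $d$ with coefficients in $m\Z$. Hence $v_n(j)\equiv x_{n+j}\pmod m$, and $L_k$ is at most the number of distinct vectors $v_n\in\Z^k$. Their entries satisfy
\begin{equation}\label{eq_size}
0\le v_n(j)<m(1+j+\cdots+j^{d+1})\le mk^{d+1}.
\end{equation}
If $n\ne n'$ and $D=g_n-g_{n'}$, then
\begin{equation}\label{eq_derivative}
D^{(d+1)}(t)=c(c-1)\cdots(c-d)\bigl((n+t)^{c-d-1}-(n'+t)^{c-d-1}\bigr)\ne0\qquad(t>0).
\end{equation}
By Rolle's theorem, \emph{$D$ has at most $d+1$ zeros in $[0,\infty)$}.

\subsection{Coding by moments}

\begin{lemma}\label{lem_moments}
Let $S_i(n)=\sum_{j=0}^{k-1}j^iv_n(j)$. If $S_i(n)=S_i(n')$ for $0\le i\le d+1$, then $v_n=v_{n'}$.
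\end{lemma}

\begin{proof}
We may assume $n\ne n'$. Let $P(t)=\pm\prod_z(t-z)$, where $z$ runs over the points of $(0,\infty)$ at which $D=g_n-g_{n'}$ changes sign. With the right choice of $\pm$, we have $P(t)D(t)>0$ whenever $t\ge0$ and $D(t)\ne0$. Since $\deg P\le d+1$, the hypothesis gives
\[
\sum_{j=0}^{k-1}P(j)\bigl(v_n(j)-v_{n'}(j)\bigr)=0.
\]
The integer part is non-decreasing, so a non-zero difference $v_n(j)-v_{n'}(j)$ has the same sign as $D(j)$, and contributes a strictly positive term to this sum. Hence all the differences vanish.
\end{proof}

\subsection{Counting the moments}
By~\eqref{eq_size}, each of the $d+2$ numbers $S_0(n),\ldots,S_{d+1}(n)$ is an integer in $[0,mk^{2d+3})$. Lemma~\ref{lem_moments} now gives $L_k\le(mk^{2d+3})^{d+2}$, which is less than $m^k$ for large $k$. This proves Theorem~\ref{thm_main}. \qed

\section{Proof of Theorem~\ref{thm_complexity}}\label{sec_complexity}

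We keep the notation of Section~\ref{sec_main}. Implied constants may depend on $c$ and $m$.

\subsection{The upper bound}
An \emph{alternation of length $s$} in a vector is a subsequence of $s$ non-zero entries whose signs alternate. In place of the moments we use a special case of the Sauer--Shelah lemma~\cite{Sauer,Shelah}, with its usual inductive proof.

\begin{lemma}\label{lem_sauer}
Let $k,s\ge0$ and $V\subseteq\Z^k$. Suppose that each coordinate takes at most two values on $V$, and that no difference of two elements of $V$ has an alternation of length $s+1$. Then $\Card V\le(k+1)^s$.
\end{lemma}

\begin{proof}
If $k=0$ or $s=0$, then $\Card V\le1$. Otherwise, let $V'$ be the image of $V$ under deletion of the last coordinate, and let $V''\subseteq V'$ consist of the vectors with two preimages. The set $V'$ satisfies the hypothesis for $(k-1,s)$. The set $V''$ satisfies it for $(k-1,s-1)$: two of its elements have preimages whose difference ends with whichever sign we wish, so any alternation can be prolonged. By induction,
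\[
\Card V=\Card V'+\Card V''\le k^s+k^{s-1}\le(k+1)^s.\qedhere
\]
\end{proof}

For $n\ge1$ put $a_{d+1}(n)=\binom c{d+1}n^{c-d-1}\in(0,1)$, so that $a_i(n)=g_n^{(i)}(0)/i!$ for $0\le i\le d+1$. Sort the integers $n\ge1$ into classes according to the values of
\[
\floor{(d+2)k^ia_i(n)}\qquad(0\le i\le d+1).
\]
The number of classes is at most $\prod_{i=0}^{d+1}\bigl((d+2)mk^i\bigr)\ll k^{(d+1)(d+2)/2}$.

Let $n\ne n'$ lie in the same class, and let $D=g_n-g_{n'}$. Since $t^{c-d-1}$ is decreasing and convex, \eqref{eq_derivative} shows that $|D^{(d+1)}(t)|\le|D^{(d+1)}(0)|$ for $t\ge0$. By Taylor's formula,
\[
\abs{D(j)}\le\sum_{i=0}^{d+1}\abs{a_i(n)-a_i(n')}k^i<1\qquad(0\le j<k).
\]
Thus $\abs{v_n(j)-v_{n'}(j)}\le1$, and each coordinate of $v_n$ takes at most two values on a class. Moreover, an alternation of length $d+3$ in $v_n-v_{n'}$ would force $D$ to have $d+2$ zeros, which is impossible. By Lemma~\ref{lem_sauer}, each class yields at most $(k+1)^{d+2}$ vectors $v_n$. Adding one block for $n=0$, we obtain
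\[
L_k\ll k^{(d+1)(d+2)/2}\,k^{d+2}=k^{(d+2)(d+3)/2}.
\]

\subsection{The lower bound}
Following~\cite{DDMS}, we show that digitized straight lines occur in $(x_n)_n$. Their exact number is known (see Mignosi~\cite{M}), but the familiar count of lines with rational slope is enough here. For integers $p,q,r$ with
\begin{equation}\label{eq_triples}
1\le q\le k/2,\qquad 0\le p,r<q,\qquad \gcd(p,q)=1,
\end{equation}
let $u(j)=\floor{(pj+r)/q}$.

\emph{The block $(u(j)\bmod m)_{0\le j<k}$ occurs in $(x_n)_n$.}
By Proposition~\ref{prp_ud} and Weyl's criterion, the vectors $(a_0(n),\ldots,a_d(n))$ are uniformly distributed in $[0,m)^{d+1}$. For any $\delta\in(0,1)$, infinitely many $n$ therefore give a vector in $(r/q,p/q,0,\ldots,0)+[0,\delta)^{d+1}$. Taking $\delta$ small and such an $n$ large, we get from~\eqref{eq_remainder}
\[
0\le g_n(j)-\frac{pj+r}q<\frac1q\qquad(0\le j<k).
\]
Hence $v_n(j)=u(j)$ for these $j$.

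\emph{Distinct triples give distinct blocks.}
Suppose that $u$ and $u'$, attached to $(p,q,r)$ and $(p',q',r')$, agree modulo $m$ for $0\le j<k$. Both start at $0$ and have increments in $\{0,1\}$, so they are equal for $0\le j<k$. Both satisfy the recurrence
\[
w(j+q+q')=w(j+q)+w(j+q')-w(j),
\]
whose order is $q+q'\le k$, so they are equal for all $j\ge0$. Letting $j\to\infty$ gives $p/q=p'/q'$, that is, $(p,q)=(p',q')$. If $r<r'$, then $u(j)<u'(j)$ for any $j\ge0$ with $q\mid pj+r'$, a contradiction. By symmetry, $r=r'$.

Counting the triples~\eqref{eq_triples}, we find $L_k\ge\sum_{q\le k/2}q\varphi(q)\gg k^3$ for $k\ge2$, where $\varphi$ is Euler's function. The case $k=1$ is trivial. \qed

\section{Proof of Theorem~\ref{thm_mult}}\label{sec_mult}

As in~\cite{DDMS}, we use the Daboussi--K\'atai criterion~\cite{K}, in the form stated in~\cite[Theorem~1.2]{BKLR}: if $(u_n)_n$ is a bounded complex sequence such that $\sum_{n\le N}u_{pn}\overline{u_{qn}}=o(N)$ for all distinct primes $p$ and $q$, then $\sum_{n\le N}f(n)u_n=o(N)$ for every multiplicative $f$ with $\abs f\le1$.

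We apply it to a smooth phase, as Bergelson, Ku{\l}aga-Przymus, Lema\'nczyk and Richter do in~\cite{BKLR}, and bring in the integer part only afterwards. In this order, the six exponentials theorem used in~\cite{DDMS} is not needed.

Let $h\ne0$ be an integer and $u_n=\e(hn^c/m)$. Then $u_{pn}\overline{u_{qn}}=\e(h(p^c-q^c)n^c/m)$, so the criterion applies by Proposition~\ref{prp_ud} and gives
\begin{equation}\label{eq_katai}
\sum_{n\le N}f(n)\e(hn^c/m)=o(N).
\end{equation}
For $h=0$ this holds by hypothesis.

We have $G(x_n)=\Phi(n^c/m)$, where $\Phi(y)=G(\floor{m\{y\}})$ is a step function of period $1$. Given $\varepsilon>0$, choose a trigonometric polynomial $T$ of period $1$ with $\int_0^1\abs{\Phi-T}<\varepsilon$. The function $\abs{\Phi-T}$ is Riemann integrable, and $(n^c/m)_n$ is uniformly distributed modulo $1$. Applying~\eqref{eq_katai} to each term of $T$, we obtain
\[
\limsup_{N\to\infty}\frac1N\Bigl|\sum_{n\le N}f(n)G(x_n)\Bigr|
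\le\lim_{N\to\infty}\frac1N\sum_{n\le N}\abs{(\Phi-T)(n^c/m)}
=\int_0^1\abs{\Phi-T}<\varepsilon.
\]
Letting $\varepsilon\to0$ proves the theorem. \qed

\end{document}
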